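\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\wR}{\mathrm{wR}}
\newcommand{\bw}{\overline{w}}

\begin{document}
\title{\bf\Large Weighted Ramsey numbers of large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the edges of a large complete graph red and blue, and give them nonnegative weights of mean one. How much weight of a single color must some $k$ vertices span? Axenovich and Martin conjectured that the limiting answer is $\frac54\lfloor k^2/4\rfloor$ for every $k\ge5$, and they proved the lower bound $1.059\lfloor k^2/4\rfloor$ for large $k$. We prove their conjecture for all sufficiently large $k$, and show that the answer for three colors and large $k$ is $\frac{16}{15}\lfloor k^2/4\rfloor$. The main ingredient is a sharp inequality, together with its stability version: the Lagrangian of a two-colored weighted graph is at most $8/5$ times the larger of the Lagrangians of its color classes.

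\medskip
\noindent\textit{Keywords:} weighted Ramsey number, Lagrangian, stability method

\noindent\textit{MSC2020:} 05C55, 05C35, 05C22
\end{abstract}

\section{Introduction}
\subsection{Definitions and main results}
Let $n\ge k\ge3$ and $r\ge2$ be integers. The \emph{weighted Ramsey number} $\wR_r(n,k)$ is the least real number $Q$ with the following property: the edges of $K_n$ can be given colors from $[r]$ and nonnegative weights of total $\binom n2$ so that, in each color, any $k$ vertices span weight at most $Q$. Deleting a vertex of minimum weighted degree does not lower the mean weight, so $\wR_r(n,k)$ is nondecreasing in $n$. It is at most $\binom k2$, and hence the limit
\[
W_r(k)\coloneqq\lim_{n\to\infty}\wR_r(n,k)
\]
exists.

For two colors, these numbers were introduced, with a different normalization, by Fujisawa--Ota~\cite{FO06}. They showed that
\[
\frac12\binom k2\le \wR_2(n,k)<\frac{k^2-1}{k^2+1}\binom k2\qquad\text{for } n\ge k\ge4.
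\]
Axenovich--Martin~\cite{AM} narrowed the gap to
\[
1.051\left\lfloor\frac{k^2}4\right\rfloor<W_2(k)\le\frac54\left\lfloor\frac{k^2}4\right\rfloor\qquad\text{for } k\ge5,
\]
with $1.059$ in place of $1.051$ when $k$ is large. They proposed the following values.

\begin{conjecture}[\cite{AM}]\label{CONJ:AM}
We have $W_2(k)=\frac54\lfloor k^2/4\rfloor$ for $k\ge5$, and $W_2(k)=\frac65\lfloor k^2/4\rfloor$ for $k\in\{3,4\}$.
\end{conjecture}

By a result of~\cite{AM}, the case $k=3$ is equivalent to the conjecture of Erd\H{o}s that every two-colored $K_n$ has $n^2/12-o(n^2)$ edge-disjoint monochromatic triangles. That conjecture was proved by Gruslys--Letzter~\cite{GL20}. To our knowledge, no other case was known. Our main result settles all but finitely many cases, as well as the corresponding problem for three colors.

\begin{theorem}\label{THM:main}
There is a constant $k_0$ such that for every $k\ge k_0$,
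\[
W_2(k)=\frac54\left\lfloor\frac{k^2}4\right\rfloor
\qquad\text{and}\qquad
W_3(k)=\frac{16}{15}\left\lfloor\frac{k^2}4\right\rfloor.
\]
\end{theorem}

We do not compute $k_0$, and Conjecture~\ref{CONJ:AM} remains open for $4\le k<k_0$. However, the method gives a bound for all $k$ and $r$. Set
\[
q_0\coloneqq1\qquad\text{and}\qquad q_r\coloneqq rq_{r-1}+1,
\]
so that $q_1=2$, $q_2=5$ and $q_3=16$.

\begin{theorem}\label{THM:all-k}
For all $k\ge3$ and $r\ge2$, we have $W_r(k)\ge\frac{q_r}{2(q_r-1)}\binom k2$.
\end{theorem}

In particular, $W_2(k)\ge\frac58\binom k2$. This is within a factor $1-1/k$ of the conjectured value, and it improves the lower bounds in~\cite{AM} for every $k\ge7$.

\subsection{Extremal constructions}\label{SUBSEC:construction}
Call an edge-coloring \emph{good} if it has no monochromatic triangle. For $r\in\{2,3\}$ and $q=q_r$, the graph $K_q$ has a good $r$-coloring $\psi$, as shown by Greenwood--Gleason~\cite{GG55}. For $r=2$, both color classes are $5$-cycles.

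Split the vertices of $K_n$ into nearly equal parts $V_1,\dots,V_q$. Give each edge between $V_i$ and $V_j$ color $\psi(ij)$ and weight $1$, and give the edges inside the parts weight $0$. By Mantel's theorem, any $k$ vertices span weight at most $\lfloor k^2/4\rfloor$ in each color. The mean weight tends to $1-1/q$, so rescaling gives
\begin{equation}\label{EQ:upper}
W_r(k)\le\frac q{q-1}\left\lfloor\frac{k^2}4\right\rfloor.
\end{equation}
For $r=2$, this is the construction of~\cite{AM}.

\subsection{Setup}
A \emph{weighting} of a finite set $V$ is a symmetric function $w\colon V\times V\to\mathbb R_{\ge0}$ that vanishes on the diagonal. For $x,z\in\mathbb R^V$, write
\[
w(x,z)\coloneqq\sum_{u,v\in V}w(u,v)x_uz_v\qquad\text{and}\qquad |x|\coloneqq\sum_{v\in V}x_v.
\]
We identify a vertex with the corresponding unit vector, and a probability vector with a measure on $V$. For $Z\subseteq V$, the vector $x|_Z$ agrees with $x$ on $Z$ and is zero elsewhere.

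Following Motzkin--Straus~\cite{MS65}, the \emph{Lagrangian} $\lambda(w)$ is the maximum of $w(\mu,\mu)$ over all probability vectors $\mu$. A maximizer is called \emph{optimal}. Taking $\mu=(u+v)/2$ shows that $w(u,v)\le2\lambda(w)$ for all $u,v\in V$.

An \emph{$r$-colored weighting} is a weighting $w$ together with a symmetric map $\chi\colon V\times V\to[r]$. Thus diagonal pairs also receive colors, which may be arbitrary. For $c\in[r]$, let $w_c$ agree with $w$ on the pairs of color $c$ and vanish on all other pairs, and let $\bw_c\coloneqq w-w_c$. Both theorems above rest on the following inequality.

\begin{theorem}\label{THM:Lagrangian}
For $r\ge1$, every $r$-colored weighting satisfies
\[
\lambda(w)\le2\left(1-\frac1{q_r}\right)\max_{c\in[r]}\lambda(w_c).
\]
\end{theorem}

The good colorings of $K_5$ and $K_{16}$ with unit weights show that this is sharp for $r=2$ and $r=3$. For unit weights and triangle-free color classes, the theorem reduces to the Greenwood--Gleason bound $R_r(3)\le q_r+1$. That bound is proved by looking at the neighborhoods of one vertex. For general weights we average over all vertices, in the spirit of Goodman's count of triples~\cite{Goo59} and of flag algebras~\cite{Raz07}. We then obtain the exact values in Theorem~\ref{THM:main} by the stability method of Simonovits~\cite{Sim68}.

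\medskip
\textbf{Organization of the paper}: Section~\ref{SEC:prelim} reduces the problem to Lagrangians and collects two tools. Theorems~\ref{THM:Lagrangian} and~\ref{THM:all-k} are proved in Section~\ref{SEC:Lagrangian}. Section~\ref{SEC:stability} describes the weightings for which Theorem~\ref{THM:Lagrangian} is nearly tight, and Section~\ref{SEC:main} deduces Theorem~\ref{THM:main}.

\section{Preliminaries}\label{SEC:prelim}
Throughout, let $t\coloneqq\lfloor k^2/4\rfloor$. An $r$-colored weighting is \emph{$k$-admissible} if
\begin{equation}\label{EQ:admissible}
\sum_{1\le i<j\le k}w_c(z_i,z_j)\le t
\end{equation}
for every color $c$ and all vertices $z_1,\dots,z_k$, with repetitions allowed. By choosing the vertices independently at random, we see that \eqref{EQ:admissible} then holds for all probability vectors $z_1,\dots,z_k$.

We use the following theorem of Erd\H{o}s.

\begin{theorem}[\cite{Erd64}]\label{THM:Erdos}
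For all integers $h,k\ge2$, all $\gamma>0$ and all sufficiently large $n$, every $n$-vertex $h$-uniform hypergraph with at least $\gamma n^h$ edges contains a complete $h$-partite hypergraph with parts of size $k$.
\end{theorem}

\begin{lemma}\label{LEM:reduction}
If every $k$-admissible $r$-colored weighting has Lagrangian at most $\Lambda$, then $W_r(k)\ge t/\Lambda$.
\end{lemma}

\begin{proof}
Let $M\coloneqq t/W_r(k)$. Fix $0<\varepsilon<M/2$ and $h\ge2$, and let $n$ be large. Rescaling an optimal configuration for $\wR_r(n,k)$ gives a coloring and weights on $K_n$, of mean at least $M$, such that any $k$ distinct vertices span weight at most $t$ in each color. In particular, all weights lie in $[0,t]$. Round them down to multiples of $\varepsilon$.

An ordered $h$-tuple of distinct vertices induces an $r$-colored weighting of $[h]$, with the diagonal colored $1$, which we call its \emph{pattern}. The number of possible patterns is bounded independently of $n$. At least an $\varepsilon/t$ proportion of the tuples have mean edge weight at least $M-2\varepsilon$. Hence one pattern $w$ of mean edge weight at least $M-2\varepsilon$ occurs on $\Omega(n^h)$ tuples.

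A random partition of the vertices shows that there are disjoint sets $X_1,\dots,X_h$ with $\Omega(n^h)$ of these tuples in $X_1\times\dots\times X_h$. By Theorem~\ref{THM:Erdos}, there are $k$-sets $A_i\subseteq X_i$ such that every tuple in $A_1\times\dots\times A_h$ has pattern $w$. Any $k$ elements of $[h]$, with repetitions, can be represented by distinct vertices in the corresponding sets $A_i$. So $w$ is $k$-admissible. The uniform vector now gives $\Lambda\ge(1-1/h)(M-2\varepsilon)$. Let $h\to\infty$ and $\varepsilon\to0$.
\end{proof}

The next fact records the argument of~\cite{GG55} and its equality case.

\begin{fact}\label{FACT:good}
Let $r\ge1$, $q=q_r$ and $p=q_{r-1}$. Then $K_{q+1}$ has no good $r$-coloring. Moreover, the following hold for every good $r$-coloring $\psi$ of $K_q$.
\begin{enumerate}[label=(\roman*)]
\item\label{itm:regular} Every vertex lies in exactly $p$ edges of each color.
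\item\label{itm:rigid} For every vertex $i$, no other good $r$-coloring of $K_q$ agrees with $\psi$ on $K_q-i$.
\item\label{itm:common} If $i\ne j$ and $c\ne\psi(ij)$, then $\psi(i\ell)=\psi(j\ell)=c$ for some $\ell\notin\{i,j\}$.
\end{enumerate}
\end{fact}

\begin{proof}
In a good coloring, the neighborhood of a vertex in color $c$ spans no edge of color $c$. By induction on $r$, it has at most $p$ vertices. As $q-1=rp$, this gives the first assertion and~\ref{itm:regular}. For~\ref{itm:rigid}, note that $\psi(ij)$ is the only color in which $j$ has $p-1$ neighbors in $K_q-i$. If~\ref{itm:common} failed, recoloring $ij$ with $c$ would give a good coloring that violates~\ref{itm:regular}.
\end{proof}

Our second tool describes nearly optimal vectors. Its last part is a quantitative form of Zykov symmetrization~\cite{Zyk49}.

\begin{lemma}\label{LEM:near}
Let $w$ be a weighting with $\lambda(w)\le L\le1$. Let $b$ be a nonnegative vector, and put $S\coloneqq L|b|^2-w(b,b)$. Then the following hold.
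\begin{enumerate}[label=(\roman*)]
\item\label{itm:max} $w(u,b)\le L|b|+\sqrt S$ for every vertex $u$.
\item\label{itm:average} $\sum_u b_u\bigl|L|b|-w(u,b)\bigr|\le3|b|\sqrt S$.
\item\label{itm:clone} If $Z_u\subseteq\{z\colon w(u,z)=0\}$ for every vertex $u$, then
$\sum_u b_u\,w(b|_{Z_u},b|_{Z_u})\le9|b|^2\sqrt S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(x,z)\coloneqq L|x||z|-w(x,z)$, so that $Q(x,x)\ge0$ for every nonnegative $x$. Put $e_u\coloneqq Q(b,u)$. For all $s>0$ we have
\[
0\le Q(b+su,b+su)\le S+2se_u+s^2.
\]
Thus $e_u\ge-\sqrt S$, which is~\ref{itm:max}. Since $\sum_ub_ue_u=S$ and $S\le|b|^2$, we get
$\sum_ub_u|e_u|\le S+2|b|\sqrt S\le3|b|\sqrt S$, which is~\ref{itm:average}.

For~\ref{itm:clone}, fix $u$, and let $d\coloneqq b|_{Z_u}$ and $y\coloneqq|d|u-d$. The coordinates of $y$ sum to zero, $w(y,y)=w(d,d)$, and $b+y$ is nonnegative. Expanding $Q(b+y,b+y)\ge0$ gives
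\[
w(d,d)\le S+2|d|e_u-2\sum_zd_ze_z\le S+2|b||e_u|+2|b|\sqrt S.
\]
Multiply by $b_u$, sum over $u$, and apply~\ref{itm:average}.
\end{proof}

\section{An inequality for Lagrangians}\label{SEC:Lagrangian}
In this section, let $r\ge2$, $q\coloneqq q_r$ and $p\coloneqq q_{r-1}$. Let $w$ be an $r$-colored weighting with $\lambda(w_c)\le1/2$ for all $c$, and suppose that $w$ has an optimal vector $\mu$ of full support. All weights are at most $1$, so $\lambda(w)<1$. Set
\[
N\coloneqq\frac1{1-\lambda(w)}\qquad\text{and}\qquad x\coloneqq N\mu.
\]
Lemma~\ref{LEM:near}~\ref{itm:average} with $S=0$ shows that for every vertex $v$,
\begin{equation}\label{EQ:regular}
w(v,\mu)=\lambda(w),\qquad\text{and hence}\qquad w(v,x)=N-1.
\end{equation}

For a vertex $v$ and a color $c$, define vectors $a,g$ and numbers $G,F$ by
\[
a\coloneqq x|_{\{u\colon\chi(v,u)=c\}},\qquad g_u\coloneqq x_uw_c(v,u),\qquad G\coloneqq|g|,\qquad F\coloneqq|a|-G.
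\]
We suppress their dependence on $v$ and $c$. We have $0\le g\le a$ coordinatewise, so $F\ge0$. By~\eqref{EQ:regular}, for every $v$,
\begin{equation}\label{EQ:FG}
\sum_cG=N-1\qquad\text{and}\qquad\sum_cF=1.
\end{equation}

\begin{lemma}\label{LEM:triples}
We have
\[
\sum_vx_v\sum_c\Bigl(\bw_c(g,g)+w_c(a,a)-2FG-G^2+G\Bigr)\ge0.
\]
\end{lemma}

\begin{proof}
For an ordered triple $(v,u,u')\in V^3$, write $\alpha=w(v,u)$, $\beta=w(v,u')$ and $\gamma=w(u,u')$. For fixed $v$ and $c$,
\[
2FG+G^2=\sum_{u,u'\colon\chi(v,u)=\chi(v,u')=c}x_ux_{u'}(\alpha+\beta-\alpha\beta).
\]
Also, by~\eqref{EQ:regular} and~\eqref{EQ:FG}, for fixed $v$,
\[
\sum_cG=N(N-1)-(N-1)^2=\sum_{u,u'}x_ux_{u'}\left(\frac{\alpha+\beta}2-\alpha\beta\right).
\]
So the sum in the lemma equals $\sum_{v,u,u'}x_vx_ux_{u'}\varphi(v,u,u')$, where
\[
\varphi(v,u,u')\coloneqq\frac{\alpha+\beta}2-\alpha\beta+
\begin{cases}
\gamma-\alpha-\beta+\alpha\beta&\text{if }\chi(v,u)=\chi(v,u')=\chi(u,u'),\\
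\alpha\beta\gamma-\alpha-\beta+\alpha\beta&\text{if }\chi(v,u)=\chi(v,u')\ne\chi(u,u'),\\
0&\text{if }\chi(v,u)\ne\chi(v,u').
\end{cases}
\]
It suffices to show that the sum of $\varphi$ over the three cyclic shifts of any triple is nonnegative. Let
\[
E\coloneqq\alpha+\beta+\gamma-\alpha\beta-\beta\gamma-\gamma\alpha.
\]
The three shifts of $\frac{\alpha+\beta}2-\alpha\beta$ sum to $E$. There are three cases, which also cover triples with repeated vertices.
\begin{itemize}
\item If all three pairs have the same color, the cyclic sum is $E-E=0$.
\item If exactly two have the same color, say those of weights $\alpha$ and $\beta$, it is
\[
E+\alpha\beta\gamma-\alpha-\beta+\alpha\beta=\gamma(1-\alpha)(1-\beta)\ge0.
\]
\item If the colors are distinct, it is $E=\alpha(1-\beta)+\beta(1-\gamma)+\gamma(1-\alpha)\ge0$.\qedhere
\end{itemize}
\end{proof}

Write $y_+\coloneqq\max\{y,0\}$. For each $v$ and $c$, we further define
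\[
b\coloneqq a+(G-F)_+\,v,\qquad
S_1\coloneqq\left(1-\frac1p\right)G^2-\bw_c(g,g),\qquad
S_2\coloneqq\frac{|b|^2}2-w_c(b,b).
\]

\begin{lemma}\label{LEM:slack}
We have $\sum_v\mu_v\sum_c(S_1+S_2)\le q-N$.
\end{lemma}

\begin{proof}
Note that $w_c(b,b)=w_c(a,a)+2(G-F)_+G$. Moreover, $|b|=2G$ if $G\ge F$, and $|b|=F+G$ otherwise. In both cases,
\[
w_c(a,a)=2FG+\tfrac12(F-G)_+^2-S_2.
\]
Since $F\le1$, we have $(F-G)_+\le(1-G)_+\le|p-G|/p$. Therefore,
\begin{align*}
\bw_c(g,g)+w_c(a,a)-2FG-G^2+G
&=p-G-\frac{(p-G)^2}p+\frac12(F-G)_+^2-S_1-S_2\\
&\le p-G-S_1-S_2.
\end{align*}
By~\eqref{EQ:FG}, $\sum_c(p-G)=rp-(N-1)=q-N$. Now apply Lemma~\ref{LEM:triples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Lagrangian}]
We use induction on $r$. The statement is trivial if $r=1$ or $w=0$. Otherwise, scale $w$ so that $\max_c\lambda(w_c)=1/2$, and restrict it to the support of an optimal vector. The restriction preserves $\lambda(w)$ and puts us in the setting above.

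The weighting $\bw_c$ can be viewed as $(r-1)$-colored, since the pairs of color $c$ have weight zero in it. By induction, $\lambda(\bw_c)\le1-1/p$, so $S_1\ge0$. Also $S_2\ge0$, because $\lambda(w_c)\le1/2$. Lemma~\ref{LEM:slack} gives $N\le q$, that is, $\lambda(w)\le1-1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:all-k}]
Taking $z_1=\dots=z_k$ in~\eqref{EQ:admissible} shows that every $k$-admissible weighting satisfies
\begin{equation}\label{EQ:color-Lagrangian}
\lambda(w_c)\le t\Big/\binom k2\qquad\text{for all }c.
\end{equation}
By Theorem~\ref{THM:Lagrangian}, we may apply Lemma~\ref{LEM:reduction} with $\Lambda=2(1-1/q_r)t/\binom k2$.
\end{proof}

\section{A stability result}\label{SEC:stability}
We now show that near equality in Theorem~\ref{THM:Lagrangian} forces the structure of Section~\ref{SUBSEC:construction}. It is important later that the conclusion holds at every vertex.

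\begin{theorem}\label{THM:stability}
Let $r\in\{2,3\}$ and $q=q_r$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $w$ be an $r$-colored weighting of $V$ with an optimal vector $\mu$ of full support. Suppose that $\lambda(w_c)\le1/2$ for all $c$ and $\lambda(w)\ge1-1/q-\delta$. Then there are a good $r$-coloring $\psi$ of $K_q$ and a partition of $V$ into nonempty sets $V_1,\dots,V_q$ such that, with $z_i\coloneqq\mu|_{V_i}/\mu(V_i)$,
\begin{enumerate}[label=(\roman*)]
\item $|\mu(V_i)-1/q|\le\varepsilon$ for all $i$, and
\item $w_{\psi(ij)}(v,z_j)\ge1-\varepsilon$ for all $i\ne j$ and all $v\in V_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{SEC:Lagrangian}. In this proof, $o(1)$ denotes a quantity that tends to zero as $\delta\to0$, uniformly in the weighting and in all vertices. By Theorem~\ref{THM:Lagrangian} and its proof, we have $q-o(1)\le N\le q$ and $S_1,S_2\ge0$. Lemma~\ref{LEM:slack} gives
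\begin{equation}\label{EQ:small-slack}
\sum_v\mu_v\sum_c(S_1+S_2)=o(1).
\end{equation}

\begin{claim}\label{CLM:triangles}
If $v,u,u'$ are chosen independently according to $\mu$, then
\[
\mathbb E\sum_cw_c(v,u)w_c(v,u')w_c(u,u')=o(1).
\]
\end{claim}

\begin{proof}
Fix $v$ and $c$, and consider
\[
P\coloneqq\sum_{u,u',z}g_ug_{u'}g_z\,w_c(u,u')\,\bw_c(u,z)=\sum_ug_u\,w_c(u,g)\,\bw_c(u,g).
\]
In a nonzero term of the triple sum, $\chi(u,u')=c$ and $\chi(u,z)\ne c$. We split the terms according to the color of $u'z$.

If $\chi(u',z)=c$, then $u$ and $z$ both lie in $\{y\colon\chi(u',y)=c\}$, where $\bw_c(u',\cdot)$ vanishes. Bound $w_c(u,u')$ by $1$, and apply Lemma~\ref{LEM:near}~\ref{itm:clone} to $\bw_c$ and $g$ with $L=1-1/p$. It shows that these terms sum to at most $9G^2\sqrt{S_1}$.

If $\chi(u',z)\ne c$, then $u$ and $u'$ both lie in $\{y\colon\chi(z,y)\ne c\}$, where $w_c(z,\cdot)$ vanishes. Bound $\bw_c(u,z)$ by $1$ and $g$ by $b$, and apply the same lemma to $w_c$ and $b$ with $L=1/2$. It shows that these terms sum to at most $9|b|^2\sqrt{S_2}$.

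On the other hand, $w_c(u,g)\le G$, so Lemma~\ref{LEM:near}~\ref{itm:average} for $\bw_c$ and $g$ gives
\[
P\ge\left(1-\frac1p\right)G\,w_c(g,g)-3G^2\sqrt{S_1}.
\]
We have $p\ge2$, $G\le q$, $|b|\le2q$ and $w_c(g,g)\le G^2$. Hence
\[
w_c(g,g)^{3/2}\le G\,w_c(g,g)=O\bigl(\sqrt{S_1+S_2}\bigr).
\]
By~\eqref{EQ:small-slack} and the concavity of the cube root, $\sum_v\mu_v\sum_cw_c(g,g)=o(1)$. This sum is $N^2$ times the expectation in the claim.
\end{proof}

Let $\Gamma$ be the graph on $V$ whose edges are the pairs of weight at least $\tau$, where $\tau>0$ tends to zero sufficiently slowly. By Claim~\ref{CLM:triangles}, three independent $\mu$-random vertices form a monochromatic triangle in $\Gamma$ with probability $o(1)$. By Fact~\ref{FACT:good}, it follows that $q+1$ such vertices form a clique in $\Gamma$ with probability $o(1)$. By~\eqref{EQ:regular}, every neighborhood in $\Gamma$ has measure at least $\lambda(w)-\tau=1-1/q-o(1)$.

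\begin{claim}\label{CLM:partition}
There is a partition $V=U_1\cup\dots\cup U_q$ with $\mu(U_i)=1/q+o(1)$ such that the vectors $\nu_i\coloneqq\mu|_{U_i}/\mu(U_i)$ satisfy $w(\nu_i,\nu_i)=o(1)$ and $w(\nu_i,\nu_j)=1-o(1)$ for all $i\ne j$.
\end{claim}

\begin{proof}
Choose $v_1,\dots,v_q$ independently according to $\mu$. They form a clique in $\Gamma$ with probability at least $\prod_{j=1}^{q-1}(1-j/q)-o(1)$, which is bounded away from zero. Let $X_0$ be the measure of the vertices that form a $(q+1)$-clique with $v_1,\dots,v_q$. For $i\in[q]$, let $X_i$ be the product measure of the pairs that form a $(q+1)$-clique with the vertices $v_j$, $j\ne i$. Each of $X_0,\dots,X_q$ has expectation $o(1)$. So we may fix a clique $v_1,\dots,v_q$ for which all of them are $o(1)$.

Let $U_i$ be the common neighborhood of the vertices $v_j$, $j\ne i$. Then $\mu(U_i)\ge1/q-o(1)$, any two of these sets intersect in measure $X_0$, and the ordered edges of $\Gamma$ inside $U_i$ have measure $X_i$. Changing the sets in measure $o(1)$ turns them into a partition with $\mu(U_i)=1/q+o(1)$ and $w(\nu_i,\nu_i)=o(1)$. Since $w\le1$ and $w(\mu,\mu)=1-1/q-o(1)$, we also get $w(\nu_i,\nu_j)=1-o(1)$ for $i\ne j$.
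\end{proof}

A \emph{transversal} is a tuple $T=(u_1,\dots,u_q)\in U_1\times\dots\times U_q$. We choose transversals at random according to $\nu_1\times\dots\times\nu_q$, and use the following observation twice.
\begin{itemize}
\item[$(\ast)$] Suppose that a function is defined on a set of transversals of probability $1-o(1)$, and takes the same value on any two members that differ in one coordinate. Then it is constant on a set of probability $1-o(1)$.
\end{itemize}
Indeed, take two independent transversals, and change the first into the second one coordinate at a time. With probability $1-o(1)$, all $q+1$ tuples in this sequence lie in the set. So the two transversals have the same value with probability $1-o(1)$, and $(\ast)$ follows.

Let $\eta>0$ tend to zero sufficiently slowly. By Claims~\ref{CLM:triangles} and~\ref{CLM:partition}, with probability $1-o(1)$ all pairs in $T$ have weight at least $1-\eta$ and $T$ induces a good coloring of $K_q$. By Fact~\ref{FACT:good}~\ref{itm:rigid} and $(\ast)$, one good coloring $\psi$ is induced with probability $1-o(1)$. Call $T$ \emph{typical} if it induces $\psi$ and all its pairs have weight at least $1-\eta$.

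\begin{claim}\label{CLM:vertex}
For every $v\in V$ there is an index $i=i(v)$ such that $w_{\psi(ij)}(v,\nu_j)=1-o(1)$ for all $j\ne i$.
\end{claim}

\begin{proof}
For a transversal $T$, let $y_i\coloneqq w(v,u_i)$, $c_i\coloneqq\chi(v,u_i)$ and $Y\coloneqq\sum_iy_i$. Suppose that $T$ is typical. Let $J$ be the graph on $[q]$ in which $ij$ is an edge if $c_i=c_j=\psi(ij)$. Applying Lemma~\ref{LEM:near}~\ref{itm:max} to $w_{\psi(ij)}$ and the vector $u_i+u_j$, with $L=1/2$ and $S\le2\eta$, gives
\begin{equation}\label{EQ:conflict}
y_i+y_j\le1+\sqrt{2\eta}\qquad\text{for every edge $ij$ of $J$}.
\end{equation}
A triangle in $J$ would be monochromatic in $\psi$. So $J$ is triangle-free, and either it has two disjoint edges or some vertex meets all its edges. In the first case, \eqref{EQ:conflict} gives $Y\le q-2+o(1)$.

Suppose that $i$ meets all edges of $J$. Then recoloring each edge $ij$ of $K_q$ with $c_j$ turns $\psi$ into a good coloring. By Fact~\ref{FACT:good}~\ref{itm:rigid}, we have $c_j=\psi(ij)$ for all $j\ne i$. By Fact~\ref{FACT:good}~\ref{itm:regular}, the vertex $i$ therefore has $p\ge2$ neighbors in $J$. Applying~\eqref{EQ:conflict} to two of them, we obtain
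\begin{equation}\label{EQ:star}
Y\le q-1-y_i+o(1).
\end{equation}

Thus $Y\le q-1+o(1)$ for every typical $T$, while $Y\le q$ for every $T$. By~\eqref{EQ:regular},
\[
\mathbb EY=q\,w(v,\mu)+o(1)=q-1+o(1).
\]
Markov's inequality shows that, with probability $1-o(1)$, the transversal $T$ is typical and $Y\ge q-1-o(1)$. For such $T$ the second case holds. By~\eqref{EQ:star}, there is then an index $i$ with
\[
y_i=o(1),\qquad\text{and}\qquad y_j=1-o(1)\ \text{ and }\ c_j=\psi(ij)\ \text{ for all }j\ne i.
\]
Two such transversals with different indices differ in at least two coordinates. By $(\ast)$, one index occurs with probability $1-o(1)$, and this index satisfies the claim.
\end{proof}

Let $V_i\coloneqq\{v\colon i(v)=i\}$. Every $v\in U_j\setminus V_j$ has $w(v,\nu_j)=1-o(1)$. As $w(\nu_j,\nu_j)=o(1)$, we get $\mu(U_j\setminus V_j)=o(1)$ for all $j$. Hence each $V_j$ differs from $U_j$ in measure $o(1)$, and both conclusions follow from Claims~\ref{CLM:partition} and~\ref{CLM:vertex}.
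\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}
Let $r\in\{2,3\}$, $q\coloneqq q_r$, $p\coloneqq q_{r-1}$ and $\varepsilon\coloneqq10^{-4}$. Let $\delta$ be given by Theorem~\ref{THM:stability}, and let $k\ge\max\{10,1/\delta\}$. Put $m\coloneqq\lfloor k/2\rfloor$ and $m'\coloneqq\lceil k/2\rceil$, so that $t=mm'$. By~\eqref{EQ:upper} and Lemma~\ref{LEM:reduction}, it suffices to show that every $k$-admissible $r$-colored weighting has Lagrangian at most $1-1/q$.

Suppose that $w$ is $k$-admissible and $\lambda(w)>1-1/q$. By restricting $w$, we may assume that it has an optimal vector $\mu$ of full support. Using $m$ copies of one vertex and $m'$ copies of another in~\eqref{EQ:admissible} shows that $w\le1$.

The number $\theta\coloneqq\binom k2/(2t)$ lies in $[1-1/k,1]$. By~\eqref{EQ:color-Lagrangian}, the weighting $\theta w$ satisfies the hypotheses of Theorem~\ref{THM:stability}. Let $\psi$, $V_i$ and $z_i$ be as in its conclusion. Since $\theta\le1$, the conclusion also holds for $w$. For $i\ne j$ and $v\in V_i$, define
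\[
d(v,j)\coloneqq1-w_{\psi(ij)}(v,z_j),\qquad
D_{ij}\coloneqq1-w_{\psi(ij)}(z_i,z_j),\qquad
D\coloneqq\sum_{i<j}D_{ij}.
\]
Then $0\le d(v,j)\le\varepsilon$, and $D_{ij}$ is the mean of $d(v,j)$ under $z_i$. Thus $D$ measures the weight that is missing from the construction. We show that the weight inside the parts and the weight in the wrong colors cannot make up for it.

\begin{claim}\label{CLM:inside}
We have $\sum_iw(z_i,z_i)\le\frac32D$.
\end{claim}

\begin{proof}
Let $i\ne j$ and $c=\psi(ij)$. Applying~\eqref{EQ:admissible} to $m$ copies of $z_i$ and $m'$ copies of $z_j$ gives
\[
\binom m2w_c(z_i,z_i)+\binom{m'}2w_c(z_j,z_j)\le mm'D_{ij}.
\]
Since $m\ge5$, it follows that
\[
w_c(z_i,z_i)+w_c(z_j,z_j)\le\frac{2m'}{m-1}D_{ij}\le3D_{ij}.
\]
Sum over all pairs $i<j$. By Fact~\ref{FACT:good}~\ref{itm:regular}, every term $w_c(z_i,z_i)$ with $i\in[q]$ and $c\in[r]$ appears $p\ge2$ times.
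\end{proof}

\begin{claim}\label{CLM:wrong}
If $i\ne j$ and $c\ne\psi(ij)$, then $w_c(z_i,z_j)\le3\varepsilon D$.
\end{claim}

\begin{proof}
By Fact~\ref{FACT:good}~\ref{itm:common}, there is $\ell$ with $\psi(i\ell)=\psi(j\ell)=c$. Let $u\in V_i$ and $u'\in V_j$, and put $s\coloneqq\lfloor m'/2\rfloor$ and $s'\coloneqq\lceil m'/2\rceil$. Apply~\eqref{EQ:admissible} to $m$ copies of $z_\ell$, $s$ copies of $u$ and $s'$ copies of $u'$. This gives
\[
ss'w_c(u,u')+ms\bigl(1-d(u,\ell)\bigr)+ms'\bigl(1-d(u',\ell)\bigr)\le m(s+s').
\]
Since $s,s'\ge m/3$, we obtain
\begin{equation}\label{EQ:wrong}
w_c(u,u')\le3d(u,\ell)+3d(u',\ell).
\end{equation}
For fixed $u\in V_i$, the vertices $u'\in V_j$ with $\chi(u,u')=c$ have $z_j$-measure at most $d(u,j)\le\varepsilon$. The same holds with $i$ and $j$ interchanged. Averaging~\eqref{EQ:wrong} under $z_i\times z_j$, restricted to the pairs of color $c$, gives
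$w_c(z_i,z_j)\le3\varepsilon(D_{i\ell}+D_{j\ell})\le3\varepsilon D$.
\end{proof}

As $r\le3$, Claim~\ref{CLM:wrong} yields $w(z_i,z_j)\le1-D_{ij}+6\varepsilon D$ for $i\ne j$. Together with Claim~\ref{CLM:inside}, this gives
\begin{align*}
\lambda(w)&=\sum_i\mu(V_i)^2w(z_i,z_i)+2\sum_{i<j}\mu(V_i)\mu(V_j)w(z_i,z_j)\\
&\le1-\sum_i\mu(V_i)^2+\left(\frac32\Bigl(\frac1q+\varepsilon\Bigr)^2-2\Bigl(\frac1q-\varepsilon\Bigr)^2+6\varepsilon\right)D.
\end{align*}
The coefficient of $D$ is at most $-\frac1{2q^2}+\frac{7\varepsilon}q+6\varepsilon$, which is negative for $q\in\{5,16\}$. Since $D\ge0$ and $\sum_i\mu(V_i)^2\ge1/q$, we get $\lambda(w)\le1-1/q$. This contradiction proves Theorem~\ref{THM:main}.\qed

\section{Concluding remarks}
The smallest open cases of Conjecture~\ref{CONJ:AM} need a different structural description. Take a balanced complete bipartite graph in red with weight $1$, and color the remaining edges blue with weight $t/\binom k2$. This is the construction given in~\cite{AM} for $k=4$. For $k\in\{5,6\}$ its mean weight tends to $4/5$, so it ties with the construction of Section~\ref{SUBSEC:construction}.

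Theorem~\ref{THM:Lagrangian} also has an unweighted consequence. Let $\omega(e)$ be the order of the largest clique containing an edge $e$ of an $n$-vertex graph. Brada\v{c}~\cite{Bra22} and Malec--Tompkins~\cite{MT22} proved that $\sum_e\frac{\omega(e)}{\omega(e)-1}\le\frac{n^2}2$. Applied to blow-ups, this shows that the weighting $\frac{\omega(e)}{2(\omega(e)-1)}$ has Lagrangian at most $1/2$. Now color the edges of the graph with two colors, and let $\omega'(e)$ be the order of the largest monochromatic clique containing $e$. Theorem~\ref{THM:Lagrangian} gives
\[
\sum_e\frac{\omega'(e)}{\omega'(e)-1}\le\frac45n^2,
\]
which is sharp whenever $5$ divides $n$.

Finally, we do not know the best constant in Theorem~\ref{THM:Lagrangian} for more than three colors.

\begin{problem}
For $r\ge4$, does Theorem~\ref{THM:Lagrangian} hold with $R_r(3)-1$ in place of $q_r$, where $R_r(3)$ is the $r$-color Ramsey number of the triangle?
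\end{problem}

\end{document}
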